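# A short proof of the (4/3 + ε)-approximation for 2-3-Set Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Neuwohner's theorem that 2-3-Set Packing has a polynomial-time $(4/3+\varepsilon)$-approximation. The proof takes a smallest part of the conflict graph whose gain sufficiently exceeds its cycle rank. Minimality alone forces the structure that local search needs. The resulting algorithm runs in time $n^{O(1/\varepsilon)}$.

## 1. Introduction

An instance of *2-3-Set Packing* is a family $\mathcal S$ of $n\ge 2$ sets, each of size 2 or 3, with weights $w(s)=|s|-1$. A *packing* is a subfamily of pairwise disjoint sets. The goal is to find a packing of maximum weight.

**Theorem 1.** *For every $0<\varepsilon\le 1$, 2-3-Set Packing has a deterministic $(4/3+\varepsilon)$-approximation algorithm with running time $n^{O(1/\varepsilon)}$.*

### Previous results

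When all sets are triples, the problem is unweighted 3-Set Packing. For this case, Cygan [3] obtained the ratio $4/3+\varepsilon$ in polynomial time, with doubly exponential dependence on $1/\varepsilon$. Fürer and Yu [5] reduced the dependence to singly exponential in $1/\varepsilon^2$.

Neuwohner [9] proved the ratio $4/3+\varepsilon$ for 2-3-Set Packing, and hers is the only proof I know of. It normalizes the conflict graph, alternates two constructions of consistent families of "tail changes", and ends with a count over ten classes of sets. The exponent of the running time is exponential in $1/\varepsilon$. Her later paper [10] treats only the hereditary special case.

Results for arbitrary weights do not imply the theorem. The best ratio I know of for weighted 3-Set Packing is $3/2+\varepsilon$, due to Wang, Yu and Yu [12].

### What is new

The ratio in Theorem 1 is Neuwohner's. The proof and the running time are new. One minimality argument replaces the normalization, both tail-change constructions, the critical components and the final count. No tie-breaking rule is needed. The unweighted case is not assumed, and the only external result used is the standard construction of perfect hash families.

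Several ideas come from earlier work:

- Small subgraphs with more edges than vertices were used as improvements by Berman and Fürer [2] and Halldórsson [6].
- Color coding [1] was brought to this local search by Sviridenko and Ward [11] and Cygan [3]. Our chains are a special form of Cygan's bounded-pathwidth swaps.
- The pendant pieces in Step 3 play the role of the tail changes of [5], but we never have to construct them.
- Taking a smallest subgraph above a size-dependent threshold is in the spirit of Mader [7].

Sections 2–4 prove Theorem 1. Section 5 is independent of it and gives a short proof of the other result of [9], the ratio $4/3$ for hereditary instances.

## 2. The algorithm

Let $A$ be the current packing. For $X\subseteq\mathcal S$, let $N(X)$ be the set of members of $A$ that meet a member of $X$. A packing $X$ is an *improvement* if $w(X)>w(N(X))$. In that case $(A\setminus N(X))\cup X$ is a heavier packing than $A$.

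Put
$$k=6+\lceil 8/\varepsilon\rceil,\qquad L=4\lceil\log_2 n\rceil+4 .$$

An improvement $X$ is a *chain* if there are a partition of $X$ into nonempty parts $X_1,\dots,X_r$ and a set $R\subseteq N(X)$ such that

- $r\le L$, $|R|\le 2$, and $|X_i|\le 3k$ for all $i$;
- for each $a\in N(X)\setminus R$, the indices $i$ with $a\in N(X_i)$ are consecutive.

In particular, every improvement with at most $3k$ sets is a chain.

**Lemma 2.** *If some packing $B$ satisfies $w(A)<(\frac34-\frac4k)\,w(B)$, then a chain exists.*

**Lemma 3.** *In time $n^{O(k)}$ one can either find an improvement or correctly report that no chain exists.*

*Proof of Theorem 1.* Start with $A=\emptyset$ and apply the improvements found by Lemma 3 until it reports that there is no chain. Each round increases the integer $w(A)$, so there are at most $2n$ rounds. By Lemma 2, the approximation ratio is at most
$$\Big(\frac34-\frac4k\Big)^{-1}=\frac43+\frac{64}{9k-48}\le\frac43+\varepsilon. \qquad\blacksquare$$

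## 3. Proof of Lemma 2

Let $H$ be the bipartite graph on the disjoint union of $A$ and $B$ in which $a\in A$ and $b\in B$ are adjacent if they intersect. A set lying in both packings gives two vertices. Each vertex $v$ has degree at most $w(v)+1\le 3$.

We identify a vertex set $Z$ with the subgraph it induces, and write $Z_A$ and $Z_B$ for its two sides. Call $Z$ *closed* if it contains every neighbor in $H$ of every vertex of $Z_B$. Define its *gain* $c$, its *cycle rank* $\mu$, and their difference $g$ by
$$c(Z)=w(Z_B)-w(Z_A),\qquad \mu(Z)=|E(Z)|-|Z|+\#\text{components}(Z),\qquad g(Z)=c(Z)-\mu(Z).$$
The cycle rank is nonnegative, is additive over components, and does not increase when vertices are deleted.

If $Z$ is closed and $c(Z)>0$, then $Z_B$ is an improvement. We may assume that every such $Z$ has more than $3k$ vertices, since otherwise we already have a chain.

Let $\rho(m)=\max\{0,\,4m/k-4\}$. This function is nondecreasing and satisfies $\rho(m)+\rho(m')\le\rho(m+m')$. Call $Z$ *good* if it is closed and
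$$g(Z)>\rho(|Z|).$$

### Step 1. A good set exists

Some component $K$ of $H$ satisfies $w(K_A)<(\frac34-\frac4k)\,w(K_B)$. It is closed and has positive gain, so $|K|>3k$. It has at most $w(K_A)+|K_A|$ edges, so
$$\mu(K)\le w(K_A)-|K_B|+1\le w(K_A)-\tfrac12w(K_B)+1 .$$
Since $|K|\le w(K_A)+w(K_B)\le 2w(K_B)$, we obtain
$$g(K)\ \ge\ \tfrac32w(K_B)-2w(K_A)-1\ >\ \tfrac8k\,w(K_B)-1\ \ge\ \tfrac4k|K|-1\ >\ \rho(|K|).$$
Thus $K$ is good.

**From now on, $Z$ is a good set with the fewest vertices.** Then $|Z|>3k$, and
$$g(Y)\le\rho(|Y|)<g(Z)\qquad\text{for every closed }Y\subsetneq Z. \tag{1}$$
Moreover, $Z$ is connected. Otherwise, summing the first inequality of (1) over its components would give $g(Z)\le\rho(|Z|)$.

### Step 2. Small cuts have a small side

*If $Z$ is partitioned into $Y$ and $Y'$ with at most two edges between them, then $|Y|<k$ or $|Y'|<k$.*

Delete the $B$-ends of the edges between $Y$ and $Y'$. This leaves closed sets $Y_0\subseteq Y$ and $Y_0'\subseteq Y'$ with no edges between them. The deletion lowers the gain by at most 4 and does not raise the cycle rank. If $|Y|,|Y'|\ge k$, then (1) gives
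$$g(Z)\le g(Y_0)+g(Y_0')+4\le\rho(|Y|)+\rho(|Y'|)+4=\rho(|Z|),$$
a contradiction.

### Step 3. The core and its pendant pieces

By Step 2, each bridge of $Z$ has a side with fewer than $k$ vertices. Direct the bridge away from that side. Contracting all other edges gives an oriented tree, which has a sink. The sink corresponds to a connected bridgeless subgraph $C$ of $Z$, the *core*. Each edge of $Z$ leaving $C$ is a bridge that cuts off fewer than $k$ vertices.

Since $|Z|>3k$, the core is not a single vertex. Hence each $v\in C$ has degree 2 or 3 in $C$, and at most one edge of $Z$ leaves $C$ at $v$. Let $P_v$ consist of $v$ and the vertices cut off by that edge, if there is one. The sets $P_v$ are connected, have size at most $k$, and partition $Z$. If $v$ has degree 3 in $C$, then $P_v=\{v\}$.

The key claim is:
$$\text{every } b\in C_B \text{ has degree 2 in } C \text{ and satisfies } c(P_b)\ge 2. \tag{2}$$

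To prove it, let $d$ be the degree of $b$ in $C$ and put $Y=Z\setminus P_b$. Since $C$ is bridgeless, each component of $C-b$ receives at least two of the $d\le3$ edges at $b$. So $C-b$ is connected, and therefore so is $Y$. Exactly $d$ edges join $Y$ to $P_b$, which gives
$$\mu(Z)=\mu(Y)+\mu(P_b)+d-1 .$$
All these edges have their $A$-ends in $Y$, so $Y$ is closed. By (1),
$$0<g(Z)-g(Y)\le c(P_b)-(d-1).$$
Gains are integers, so $c(P_b)\ge d$. If $d=3$, then $c(P_b)=w(b)\le2$, which is impossible. This proves (2).

### Step 4. The core is a subdivided cubic graph

*If $v_1,\dots,v_j$ is a path in $C$ whose vertices all have degree 2 in $C$, then $|P_{v_1}\cup\dots\cup P_{v_j}|<k$.*

Otherwise, take the least $i$ for which $Y=P_{v_1}\cup\dots\cup P_{v_i}$ has at least $k$ vertices. Then $|Y|<2k$, so $|Z\setminus Y|>k$. At most two edges of $Z$ leave $Y$, contradicting Step 2.

In particular, $C$ is not a cycle. So $C$ is a subdivision of a connected cubic multigraph $Q$, which has no loops because $C$ is bridgeless. By (2), $V(Q)\subseteq A$.

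An edge $e=uv$ of $Q$ therefore corresponds to a path $u,b_1,a_1,\dots,a_{j-1},b_j,v$ in $C$, with $j\ge1$, $b_i\in B$ and $a_i\in A$. Put
$$Z_e=\{a_1,\dots,a_{j-1}\}\cup P_{b_1}\cup\dots\cup P_{b_j}.$$
The sets $Z_e$ are disjoint from each other and from $V(Q)$. By construction, the bound just proved, and (2),
$$Z_e\cup\{u,v\}\text{ is closed},\qquad |Z_e|<k,\qquad c(Z_e)\ge 2j-2(j-1)=2. \tag{3}$$
So each edge of $Q$ gains at least 2, while each vertex of $Q$ costs at most 2. It remains to find a small subgraph of $Q$ with more edges than vertices.

### Step 5. Extracting the chain

Let $h=\lceil\log_2 n\rceil$, and take a breadth-first spanning tree of $Q$ with root $z$. We claim that at least two non-tree edges have an end at depth at most $h$.

Suppose there is at most one such edge. Each of its two ends either occupies one of the three edges at $z$ or lies in the subtree below one of them. So some child of $z$ has a subtree containing neither end. Every vertex of this subtree at depth at most $h$ has two children. The subtree thus has $2^h\ge n$ vertices at depth $h+1$, contradicting $|V(Q)|\le n$.

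Take two such non-tree edges, together with the tree paths from their ends to $z$. This connected subgraph has at most $2(2h+2)=L$ edges, and one more edge than vertices. Delete leaves repeatedly, and call the result $F$.

All degrees in $F$ are 2 or 3, and $|E(F)|=|V(F)|+1$. So exactly two vertices have degree 3, and we let $R$ consist of them. The edges of $F$ split into three paths, possibly closed, with ends in $R$ and no inner vertex in $R$. List the edges as $e_1,\dots,e_r$ by traversing these paths one after another, and let $X_i=(Z_{e_i})_B$.

By (3), the set $V(F)\cup Z_{e_1}\cup\dots\cup Z_{e_r}$ is closed and has gain at least
$$2|E(F)|-2|V(F)|=2 .$$
Hence $X=X_1\cup\dots\cup X_r$ is an improvement, with $r\le L$ and $|X_i|<k$.

Finally, $N(X_i)$ consists of the two ends of $e_i$ and vertices of $Z_{e_i}$. So a vertex of $V(F)\setminus R$ lies in exactly two sets $N(X_i)$, and they are consecutive. A member of $N(X)\setminus V(F)$ lies in exactly one. Thus $X$ is a chain. $\blacksquare$

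## 4. Proof of Lemma 3

We use the following standard result.

**Perfect hash families** ([1]; see also [8]). *Given an $m$-element set and a positive integer $t$, one can construct deterministically, in time $2^{O(t)}m^{O(1)}$, a family of maps from the set to $\{1,\dots,t\}$ such that every subset of size at most $t$ is mapped injectively by some member of the family.*

Apply this to the ground set, which has at most $3n$ elements, with $t=9kL$. Then $2^{O(t)}=n^{O(k)}$, and a chain covers at most $t$ elements. For a map $f$ in the family and a packing $Y$, let $f(Y)$ be the set of colors of the elements covered by $Y$.

For each $f$, and each $R\subseteq A$ with $|R|\le2$, build a digraph. Its nodes are the pairs $(D,Y)$, where $D\subseteq\{1,\dots,t\}$ and $Y$ is a packing of at most $3k$ sets. For every nonempty packing $Y'$ of at most $3k$ sets with $f(Y')\cap D=\emptyset$, add the arc
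$$(D,Y)\to(D\cup f(Y'),\,Y')\qquad\text{of length}\qquad w(Y')-w\big(N(Y')\setminus(N(Y)\cup R)\big).$$
The digraph has size $n^{O(k)}$. It is acyclic because $D$ grows along each arc. So we can compute a longest path starting at $(\emptyset,\emptyset)$ in time $n^{O(k)}$.

The packings along any such path have disjoint color sets, so their union $X$ is a packing. The weight of each member of $N(X)\setminus R$ is subtracted at least once. The length of the path is therefore at most
$$w(X)-w(N(X))+w(R). \tag{4}$$
If the length exceeds $w(R)$, then $X$ is an improvement, and we return it.

Conversely, suppose $X_1,\dots,X_r$ and $R$ describe a chain $X$. Choose $f$ injective on the elements covered by $X$. Then $X_1,\dots,X_r$ define a path from $(\emptyset,\emptyset)$. By the consecutiveness condition, the weight of each member of $N(X)\setminus R$ is subtracted exactly once. So the length equals (4), which exceeds $w(R)$.

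Hence, if no choice of $f$ and $R$ yields a path longer than $w(R)$, there is no chain. $\blacksquare$

This completes the proof of Theorem 1.

## 5. Supplement: hereditary instances

An instance is *hereditary* if every two-element subset of a triple in $\mathcal S$ also belongs to $\mathcal S$. Following Neuwohner [9, 10], we compare packings first by weight and then by number of triples. She proved that swaps of at most ten sets give the ratio $4/3$. We keep her idea of shrinking optimal sets, and replace her two-stage charging by a single price on each element.

Call $A$ *stable* if no packing $X$ of at most six sets beats $N(X)$ in this order. Local search reaches a stable packing after $O(n^2)$ swaps.

**Theorem 4.** *In a hereditary instance, if $A$ is stable, then $w(B)\le\frac43w(A)$ for every packing $B$.*

*Proof.* Call an element

- *free* if $A$ does not cover it;
- *hot* if it is not free and lies in a $B$-set containing a free element;
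- *cheap* if it lies in an $A$-pair whose other element, its *partner*, is hot;
- *warm* if it lies in an $A$-triple and in a $B$-set containing a cheap element.

We use one kind of exchange. Given $U\subseteq A$, let $W$ consist of the free elements and the elements covered by $U$. Mark $m\le6$ elements of $W$, each lying in a $B$-set that also contains an unmarked element of $W$. By heredity, the intersections of these $B$-sets with $W$ form a packing $X$ with $|X|\le m$, $w(X)\ge m$ and $N(X)\subseteq U$. Stability forces $m\le w(U)$. This gives five facts.

1. *No $B$-set has two free elements.* Otherwise take $U=\emptyset$ and mark one of them.
2. *No $A$-pair has two hot elements.* Otherwise let $U$ consist of that pair and mark both. In particular, cheap elements are not hot.
3. *No $B$-set has two cheap elements $x,y$.* Otherwise let $U$ consist of their two pairs, and mark $x$ and both partners.
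4. *A $B$-triple $\{x,y,z\}$ with $x$ cheap has a warm element.* Otherwise it meets only pairs of $A$, at most three of them. Let $U$ consist of these pairs, and mark $y$, $z$ and the partner of $x$. Then $w(X)\ge3\ge w(U)$, and $X$ contains a triple while $U$ does not. This contradicts stability.
5. *Each $A$-triple $a$ has an element that is neither hot nor warm.* Otherwise consider the $j\le3$ cheap elements responsible for its warm elements. Let $U$ consist of $a$ and their pairs, and mark the elements of $a$ and the $j$ partners. Then $m=3+j>2+j=w(U)$.

Give price $0$ to free elements, $\frac13$ to cheap elements, $1$ to hot or warm elements, and $\frac23$ to all others. By fact 2, each $A$-pair costs $\frac43$. By fact 5, each $A$-triple costs at most $\frac83$. So the total price of all elements is at most $\frac43w(A)$.

Each $b\in B$ costs at least $w(b)$:

- If $b$ has a free element, its other elements are hot by fact 1.
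- If $b$ has a cheap element, it has no free element. By facts 3 and 4, it costs at least $\frac13+\frac23$ if it is a pair, and at least $\frac13+\frac23+1$ if it is a triple.
- Otherwise $b$ costs at least $\frac23|b|\ge|b|-1$.

Summing over the disjoint sets of $B$ proves the theorem. $\blacksquare$

Fernandes and Lintzmayer [4] showed that a polynomial-time $\alpha$-approximation for hereditary instances gives a polynomial-time $\max\{\alpha,4/3\}$-approximation for Maximum Leaf Spanning Arborescence in rooted directed acyclic graphs. As in [9], Theorem 4 therefore yields a $4/3$-approximation for that problem.
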